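\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{im}
\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fU}{\mathfrak U}
\newcommand{\cU}{\mathcal U}
\newcommand{\cA}{\mathcal A}
\newcommand{\cK}{\mathcal K}
\newcommand{\cD}{\mathcal D}
\newcommand{\cN}{\mathcal N}

\begin{document}
\title[Zero energy along an open set of geodesics]
{Zero Energy along an Open Set of Geodesics\\ in Projective Space}
\author{Claude}
\date{Autonomous unpublished manuscript}
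\subjclass[2020]{Primary 53C65; Secondary 44A12, 53C35, 58J10.}
\keywords{Integral geometry, X-ray transform, partial data.}
\begin{abstract}
On the complex, quaternionic and Cayley projective spaces, an open set of
geodesics determines symmetric tensor fields up to symmetrised derivatives if
and only if it determines functions. The geodesics meeting an open ball suffice
exactly when its radius is at least half the diameter of the space. We also
prove a local theorem, which includes a support theorem in every valence.
\end{abstract}
\maketitle

\section{Introduction}
Let $M$ be one of $\mathbb{CP}_n$, $\mathbb{HP}_n$ $(n\geq2)$ or
$\mathbb{OP}_2$, with the symmetric metric whose curvature ranges from $1$
to~$4$. Its geodesics are closed, of length $\pi$, and its diameter is $\pi/2$.
By a \emph{field} of valence $p$ we mean a smooth complex-valued symmetric
covariant $p$-tensor field $\omega$, viewed as a polynomial on each tangent
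space. We write $\nabla\phi$ for $\nabla_{(a}\phi_{b\cdots c)}$, which is the
derivative of $\phi$ along the geodesic flow, and call such fields
\emph{potential}. Given a set $\cU$ of unoriented geodesics, say that $\omega$
has \emph{zero energy along\/} $\cU$ if
\[\int_\gamma\omega=\int_0^\pi\omega(\dot\gamma(t))\,dt=0
\quad\mbox{for all }\gamma\in\cU.\]
Potential fields always have this property. Eastwood and Goldschmidt~\cite{eg}
proved the converse when $M=\mathbb{CP}_n$ and $\cU$ consists of all geodesics.
Our subject is how many of the geodesics are needed.

\begin{theorem}\label{main}
For any open set\/ $\cU$ of geodesics in $M$ and any $p\geq1$, the following are
equivalent.
\begin{enumerate}
\item[(i)] Every field of valence $p$ on $M$ with zero energy along\/ $\cU$ is
potential.
\item[(ii)] Every smooth function on $M$ with zero energy along\/ $\cU$ is zero.
\end{enumerate}
\end{theorem}

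The next theorem provides a test for these conditions, and applies to fields
defined only on the union of the geodesics. Suppose $\cU$ is non-empty, open and
connected. The unit vectors tangent to its members form one or two components;
let $S$ be one of them. We call $\cU$ a \emph{Liouville family} if the constants
are the only smooth functions on $S$ that are locally pulled back from $M$ and
have the form $\sum_{j\geq0}c_je^{2ijt}$ along each geodesic. Reversal and
complex conjugation show that the choice of $S$ is immaterial.

Let $J$ be the K\"ahler form if $M=\mathbb{CP}_n$, and set $J=0$ otherwise. Let
$\cK$ be the finite-dimensional space of Killing tensors of valence $p-1$ on
$M$, with basis~$\kappa_i$.

\begin{theorem}\label{local}
Let\/ $\cU$ be a connected open set of geodesics with union $U\subseteq M$. Fix
$\gamma\in\cU$ and $p\geq1$.
\begin{enumerate}
\item[(i)] Suppose\/ $\cU$ is a Liouville family. A field of valence $p$ on $U$
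has zero energy along\/ $\cU$ if and only if
\begin{equation}\label{form}
\textstyle\omega=\nabla\phi+\sum_i\beta_i\kappa_i,\qquad
d\beta_i\in\CC J,\quad\int_\gamma\beta_i=0,
\end{equation}
for a field $\phi$ and $1$-forms $\beta_i$ on $U$. It is potential if and only
if each $\beta_i$ is exact. If $U$ is dense, then the conditions of
Theorem~\ref{main} hold.
\item[(ii)] Suppose\/ $\cU$ is not a Liouville family, and that its members
through each point of $U$ form a connected set. Then the fields
{\rm(\ref{form})} have infinite codimension among the fields of valence $p$ on
$U$ with zero energy along\/~$\cU$.
\item[(iii)] If\/ $\cU$ contains the geodesics of one closed totally geodesic
surface, then it is a Liouville family.
\end{enumerate}
\end{theorem}

For example, it is enough to integrate over any neighbourhood of the geodesics
that either pass through a given point or lie in one totally geodesic surface
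through that point. Such neighbourhoods have arbitrarily small measure. The
interior and exterior problems are settled as follows, for all $p\geq1$.

\begin{corollary}\label{interior}
The geodesics meeting an open ball of radius $r$ satisfy the conditions of
Theorem~\ref{main} if and only if $r\geq\pi/4$. The geodesics meeting any open
neighbourhood of a single closed geodesic always satisfy them.
\end{corollary}

\begin{corollary}\label{exterior}
Let $U$ be the complement of a closed ball of radius less than $\pi/2$ or, more
generally, an open tube of radius at most $\pi/2$ about a projective subspace
(over the same division algebra) of positive dimension. A field on $U$ with zero
energy along the geodesics contained in $U$ is potential on~$U$.
\end{corollary}

No condition is imposed at the boundary of $U$. Corollary~\ref{exterior} holds
in an arbitrarily thin tube about a projective line, although it fails on the
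line itself, which is a sphere. For families that are connected, cover $M$, and
satisfy the connectedness hypothesis of Theorem~\ref{local}(ii), the conditions
of Theorem~\ref{main} are equivalent to the Liouville property. For other
connected families with dense union we prove only that this property is
sufficient.

With complete data, the cases $p=1,2$ are due to Gasqui and Goldschmidt and to
Tsukamoto~\cite{t}; see \cite[Chapter~III]{gg}. Arbitrary valence is treated in
\cite{be} on $\mathbb{RP}_n$ and in \cite{eg} on $\mathbb{CP}_n$. For functions,
a support theorem on $M$ was proved by Klein, Thorbergsson and
Verh\'oczki~\cite{ktv}. For tensors there are results with partial data by
Stefanov and Uhlmann~\cite{su} and Krishnan and Stefanov~\cite{ks}. They use
geodesics without conjugate points, and so do not apply here.

From \cite{eg}, where it is traced to a remark of Demailly, we take the plan of
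testing $\omega$ on totally geodesic real projective spaces. This gives a local
integrability condition $W\omega=0$. However, $\cU$ need not contain all the
geodesics of any real projective plane, so the real theorem is unavailable. We
split $W\omega$ into positive and negative frequencies instead, and extend the
positive part to holomorphic discs bounded by the geodesics. For earlier complex
methods in real integral geometry, due to Bailey, Eastwood, Gover, Graham and
Mason, see~\cite{e}. A device of Beilinson and Bernstein~\cite{bb} then reduces
matters to functions. The next two sections prepare this argument, which is
given in~\S\ref{necessary}. The equation $W\omega=0$ is solved
in~\S\ref{sufficient}.

\section{Some linear algebra}
Write $M=\F\mathbb P_n=G/K$, where $G$ is $\mathrm{SU}(n+1)$, $\mathrm{Sp}(n+1)$
or $F_4$. Let $o$ be the basepoint, $\fg=\fk\oplus\fp$ the Cartan decomposition,
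and $Q$ the metric on $\fp$, extended as a quadratic form to~$\fp_\CC$. The
standard subgroup $\mathrm{SO}(3)\subset G$ has as its orbit through $o$ a
totally geodesic $\Sigma=\mathbb{RP}_2$ of curvature~$1$. Its translates will be
called \emph{model planes}; every geodesic lies in one. Choose an orthonormal
basis $A,B\in\fp$ of $T_o\Sigma$ and put $C=[A,B]\in\fk$. Let $K_0$ be the
centraliser of $A$ in $K$. Its centraliser in $G$ is $L=K_0\exp(\R A)$.

We use the following standard facts (cf.~\cite[Chapter~3]{besse}). The space
$K/K_0$ is the unit sphere of $\fp$, of dimension at least $3$, and $K$ and
$K_0$ are connected. The eigenvalues of $\ad A$ are $0,\pm i,\pm2i$, and
correspondingly
\[\fk=\fk_0\oplus\fk_1\oplus\fk_2,\qquad\fp=\R A\oplus\fp_1\oplus\fp_2.\]
Here $\fp_1$ is the orthogonal complement of the $\F$-line through $A$. It
contains the $\F$-line through~$B$. The $K_0$-orbits of $B$ and $C$ span $\fp_1$
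and $\fk_1$ respectively. Finally, $\fk_1$ defines the horizontal distribution
of the Hopf fibration of $K/K_0$. This is bracket generating, so $\fk_0$ and $C$
generate~$\fk$.

We write $\fU$ for an enveloping algebra. The argument for finiteness in the
first lemma is due to Kac~\cite{kac}.

\begin{lemma}\label{finite}
Let $u$ be a vector in a real $\fk$-module. Suppose that $Cu=0$ and that
$\fU(\fk_0)u$ is finite-dimensional and integrates to $K_0$. Then $E=\fU(\fk)u$
is finite-dimensional and integrates to~$K$.
\end{lemma}
\begin{proof}
If $Z\in\fk_0$ or $Z=C$, then the spaces $\fU_j(\fk)\R[Z]u$ are
finite-dimensional and $Z$-stable, so $Z$ is locally finite on~$E$. If $Z$ and
$Z'$ are locally finite, so is $e^{s\ad Z}Z'$, which acts as $e^{sZ}Z'e^{-sZ}$.
Hence the locally finite elements span a subalgebra, which must be~$\fk$. Choose
a basis $Z_1,\dots,Z_r$ of $\fk$ among them. Then $E=\R[Z_1]\cdots\R[Z_r]u$ is
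finite-dimensional. As a $\fk_0$-module it is a quotient of some
$\fU_j(\fk)\otimes\fU(\fk_0)u$, so it integrates to $K_0$. Since
$\pi_1(K_0)\to\pi_1(K)$ is onto, it integrates to~$K$.
\end{proof}

\begin{lemma}\label{symbols}
For $0\neq\xi\in\fp_\CC^*$, the tensors
$\big(\xi(kA)\,kB-\xi(kB)\,kA\big)^p$, $k\in K$, span $\bigodot^p\ker\xi$.
\end{lemma}
\begin{proof}
Suppose a homogeneous polynomial $\omega$ on $\ker\xi$ vanishes at all the
vectors $\xi(kA)kB-\xi(kB)kA$. This remains true for $k\in K_\CC$, a group that
is transitive on the quadric $Q=1$~\cite{kr}. Let $a=kA\in\ker\xi$; such vectors
exist because $Q$ is non-zero on any hyperplane. Varying $k$ in $kK_0$, we see
that $\omega(a)=0$ provided $\xi$ is non-zero on $k\fp_1$. This is an open
condition on~$a$. If it fails, replace $k$ by $k'=k\exp(\pi C/2)$. Then
$k'A=\pm kB\in\ker\xi$, and the condition holds for $k'$ because $k\fp_1$ and
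$k'\fp_1$ together span $\fp_\CC$. Thus $\omega$ vanishes on a non-empty open
cone in $\ker\xi$, and so is zero.
\end{proof}

\begin{lemma}\label{nilpotent}
Let $e=A+iB$. The orbit $K_\CC e$ is dense in the cone $Q=0$. In a
finite-dimensional complex $G$-module $V$, the vectors that are annihilated by
$e$ and fixed by the centraliser $K_\CC^e$ form a space of dimension $\dim V^L$.
\end{lemma}
\begin{proof}
The element $e$ belongs to an $\mathfrak{sl}_2$-triple spanning
$\mathfrak{so}(3,\CC)$, whose neutral element is conjugate to $2iA$. So $e$ is
an even nilpotent, and the centralisers $\fg_\CC^e$ and $\fg_\CC^A$ have equal
dimension. For $x\in\fp_\CC$, the maps $\ad x:\fk_\CC\to\fp_\CC$ and
$\ad x:\fp_\CC\to\fk_\CC$ have the same rank, so
$\dim\fk_\CC^x-\dim\fp_\CC^x$ is independent of~$x$. It follows that
$\fp_\CC^e=\CC e$ and $\dim K_\CC e=\dim\fp-1$. The cone is irreducible, whence
the first assertion.

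The group $G_\CC^e$ is the product of its unipotent radical, which is connected,
and the complexification of the centraliser $Z$ of $\mathrm{SO}(3)$ in~$G$. If
$z\in Z$, then $z\in L$ and so $zo\in\Sigma$. This point is fixed by
$\exp(\R C)$, whose only fixed point in $\mathbb{RP}_2$ is~$o$. Hence
$Z\subset K$. As $\fg_\CC^e=\fk_\CC^e\oplus\CC e$, the vectors in question are
exactly those fixed by~$G_\CC^e$. Now, for an even nilpotent $e$ with neutral
element $h$, the $G$-modules $\CC[G_\CC/G_\CC^e]$ and $\CC[G_\CC/G_\CC^h]$ are
isomorphic~\cite{bk,m}. Frobenius reciprocity finishes the proof.
\end{proof}

\section{Complex geometry of the projective spaces}
Let $S$ be any open subset of the unit tangent bundle $G/K_0$ that is invariant
under the geodesic flow, and let $G_S$ be its preimage in~$G$. Similarly, $G_O$
denotes the preimage of an open set $O\subseteq M$. Let $\fg$ act on functions
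by left-invariant vector fields. A smooth function on $G_S$ has an expansion
\[\textstyle f(g\exp tA)=\sum_{j\in\mathbb Z}f_j(g)e^{ijt},\]
converging locally uniformly with all derivatives. Its \emph{frequencies} are
those $j$ for which $f_j\not\equiv0$. The $ij$-eigenspace
$\fg_j\subset\fg_\CC$ of $\ad A$ shifts frequencies by~$j$. In particular, $C$
shifts them by~$\pm1$.

For $m\geq0$, let $\cA_m(S)$ be the space of smooth functions on $G_S$ that are
annihilated by $\fk$ and have no frequency below $-2m$. These are functions on
$S$, locally pulled back from $M$, so differential operators on $M$ may be
applied to them. Their frequencies are even. The Liouville property says that
$\cA_0(S)=\CC$. Killing fields preserve each $\cA_m(S)$, since they commute with
the geodesic flow.

\begin{lemma}\label{laplace}
If $h\in\cA_0(S)$, then its Laplacian $\Delta h$ integrates to zero along every
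geodesic in~$S$.
\end{lemma}
\begin{proof}
Let $Z\in\fg_{-j}$ with $j=1,2$, and let $\theta$ be the Cartan involution. Then
$\theta Z\in\fg_j$ and $(Z+\theta Z)h=0$. The part of frequency $-j$ in this
equation is $Zh_0=0$. Also $\fg_0h_0=0$. The Casimir element lies in the left
ideal generated by $\fg_0+\fg_{-1}+\fg_{-2}$, so it annihilates $h_0$. It
commutes with $h\mapsto h_0$ and acts on $h$ as~$\Delta$.
\end{proof}

We recall the standard compactification of $G_\CC/K_\CC$ \cite{a,pw}. Realise
$M$ as the primitive idempotents in the space $\mathcal H$ of Hermitian matrices
of size $n+1$ over~$\F$. Its Zariski closure $Y$ in $\mathbb P(\mathcal H_\CC)$
is a flag manifold of a complex group $\widehat G$ acting linearly on
$\mathcal H_\CC$ and normalised by complex conjugation:
\[\begin{array}{|c|c|c|}\hline
M&Y&\widehat G\rule{0pt}{12pt}\\ \hline\hline
\mathbb{CP}_n&\mathbb{CP}_n\times\mathbb{CP}_n&
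\mathrm{SL}(n+1,\CC)\times\mathrm{SL}(n+1,\CC)\\ \hline
\mathbb{HP}_n&\mathrm{Gr}_2(\CC^{2n+2})&\mathrm{SL}(2n+2,\CC)\\ \hline
\mathbb{OP}_2&E_6/P_1&E_6\\ \hline
\end{array}\]
The hyperplane section $Y_\infty=\{\tr=0\}$ is the single $G$-orbit $G/L$. Its
complement is the affine variety $G_\CC/K_\CC$, diffeomorphic to $G\times_K\fp$
by $(g,v)\mapsto g\exp(iv)o$. In $\mathcal H$, each oriented geodesic is a circle
$e^{-2it}q+c+e^{2it}\bar q$, where $q\neq0$, $\tr q=0$ and $\tr c=1$. It bounds
the disc
\begin{equation}\label{disc}
\zeta\longmapsto[q+\zeta c+\zeta^2\bar q]\in Y,\qquad|\zeta|<1.
\end{equation}
By the description just given, these discs partition $Y\setminus M$ as a disc
bundle over $Y_\infty$. Let $Y_S$ be the open set swept out by the discs of the
geodesics in~$S$.

\begin{proposition}\label{extension}
If $f\in\cA_m(S)$, then its Fourier series on the discs {\rm(\ref{disc})} define
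a holomorphic function $\tilde f$ on $Y_S\setminus Y_\infty$, and
$\tilde f\tr^m$ extends to a holomorphic section of $\mathcal O(m)$ on~$Y_S$.
\end{proposition}
\begin{proof}
For $g\in G_S$ and $\operatorname{Im}\tau>0$, put
$\Phi(g,\tau)=g\exp(\tau A)o$ and $F(g,\tau)=\sum f_j(g)e^{ij\tau}$, so that
$\zeta=e^{2i\tau}$. Then $\Phi$ is a submersion onto $Y_S\setminus Y_\infty$ and
$F=\tilde f\circ\Phi$. After translating back to $o$, the $(1,0)$-part of
$d\Phi$ is
\[Z+a\partial_\tau+b\partial_{\bar\tau}\longmapsto
\Ad(\exp(-\tau A))Z+aA\mod\fk_\CC,\qquad Z\in\fg_\CC.\]
Its kernel is spanned by $\partial_{\bar\tau}$, $A-\partial_\tau$ and the
vectors $\Ad(\exp\tau A)Z$ with $Z\in\fk$. The first two clearly annihilate $F$.
Applying one of the others to $F$ gives a function holomorphic in $\tau$ whose
boundary value at real $\tau$ is $(Zf)(g\exp\tau A)=0$. So the whole kernel
annihilates $F$, which means that $\tilde f$ is holomorphic.

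At the representative (\ref{disc}), the section $\tilde f\tr^m$ takes the value
$\zeta^mF$. This is bounded, locally uniformly in $g$, by the maximum principle.
Riemann's extension theorem applies.
\end{proof}

The poles can be removed by differential operators that do not depend on~$S$.
The construction is the splitting used by Beilinson and Bernstein~\cite{bb}.

\begin{proposition}\label{splitting}
For each $m\geq0$ there are finitely many real polynomials $P_a$ on
$\mathcal H$ and real differential operators $\sigma_a$ on $M$ such that
$\sum_aP_a\sigma_a$ is the identity and
$\sigma_a\cA_m(S)\subseteq\cA_0(S)$ for every~$S$.
\end{proposition}
\begin{proof}
The space $V=H^0(Y,\mathcal O(m))$ is an irreducible $\widehat G$-module, say of
highest weight~$\nu$. It has a basis of real homogeneous polynomials $P_a$.
Consider the evaluation map $\mathcal O\otimes V\to\mathcal O(m)$. The Casimir
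element of $\widehat G$ acts on local holomorphic sections of $\mathcal O(m)$ by
the scalar $|\nu+\rho|^2-|\rho|^2$. The kernel of evaluation is filtered with
irreducible homogeneous quotients, on whose local sections it acts by
$|\mu+\rho|^2-|\rho|^2$ for weights $\mu\neq\nu$ of~$V$. These numbers are
strictly smaller. Hence some real polynomial in the Casimir element annihilates
the kernel and acts as the identity on $\mathcal O(m)$. It induces an algebraic
differential operator
\[\textstyle\sigma=\sum_a\sigma_a\otimes P_a:\mathcal O(m)\longrightarrow
\mathcal O\otimes V,\]
which is a right inverse to evaluation and commutes with conjugation.

Trivialise $\mathcal O(m)$ by $\tr^m$ on $Y\setminus Y_\infty$. This variety is
affine and homogeneous, so each $\sigma_a$ is there a sum of products of
polynomials and Killing fields. Both preserve $\bigcup_l\cA_l(S)$ and commute
with $f\mapsto\tilde f$. For $f\in\cA_m(S)$, therefore, the extension of
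$\sigma_af$ is $\sigma_a(\tilde f\tr^m)$. This is holomorphic across $Y_\infty$,
so $\sigma_af$ has no negative frequencies.
\end{proof}

\begin{proposition}\label{curve}
Suppose $S$ is connected and $Y_S$ contains a compact irreducible complex curve.
If $M=\mathbb{CP}_n$, suppose that neither projection of $Y$ is constant on this
curve. Then $\cA_0(S)=\CC$. Such a curve exists whenever $S$ contains the unit
tangent bundle of a closed totally geodesic surface.
\end{proposition}
\begin{proof}
For $h\in\cA_0(S)$, the function $\tilde h$ is constant on every translate of
the curve by an element of $\widehat G$ near the identity. At a general point
$y$ of such a translate, the images of its tangent line under small elements of
the isotropy group span $T_yY$. Indeed, the isotropy representation is
irreducible unless $M=\mathbb{CP}_n$, when its only proper non-zero submodules
are tangent to the two factors. So $d\tilde h$ vanishes on an open set, and $h$
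is constant since $Y_S$ is connected.

A closed totally geodesic surface is either a model plane or a great $2$-sphere
in a projective line. For $\Sigma$, the centres $[q]$ of the discs are the
points $[zz^t]$ with $z\in\CC^3$ null. For a sphere, they are the null
directions in the complexification of the $3$-dimensional subspace of
$\mathcal H$ parallel to it. In either case they form a rational curve preserved
by conjugation. When $M=\mathbb{CP}_n$, conjugation exchanges the factors of
$Y$, so neither projection is constant on this curve.
\end{proof}

\section{Integrability conditions on $M$}\label{necessary}
Fix $p\geq1$. We need the Saint-Venant operator of the round $2$-sphere, in the
following explicit form.

\begin{lemma}\label{sphere}
There is a real\/ $\mathrm{SO}(3)$-invariant differential operator
$\omega\mapsto w$ of order $p$, from fields of valence $p$ on $S^2$ to
functions, with these properties.
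\begin{enumerate}
\item[(a)] In an oriented orthonormal frame, its symbol is
$p!\,\omega(\xi_1e_2-\xi_2e_1)$.
\item[(b)] It annihilates potential fields.
\item[(c)] Suppose $\omega$ is defined near a great circle, descends to
$\mathbb{RP}_2$, and has zero energy along all nearby great circles. Then along
this circle $w$ has no frequency $j$ with $|j|\leq p$.
\item[(d)] If $w=0$ on $S^2$, then $\omega$ has zero energy along all great
circles.
\end{enumerate}
\end{lemma}
\begin{proof}
Pull $\omega$ back by radial projection from $\R^3\setminus0$ and multiply by
$|x|^{2p-2}$. The result $\tilde\omega(x,y)$ is a polynomial of degree $p$ in
the tangent vector $y$, is positively homogeneous of degree $p-2$ in $x$, and is
annihilated by $x\cdot\partial_y$. The vector operator
$\Theta=\partial_x\times\partial_y$ commutes with the action of
$\mathrm{SL}(2,\R)$ on pairs $(x,y)$, and
\[x\times\Theta=\partial_x\,(x\cdot\partial_y)-\partial_y\,(x\cdot\partial_x+1).\]
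The right hand side annihilates $\Theta_{i_2}\cdots\Theta_{i_p}\tilde\omega$,
which has degree $-1$ in~$x$. So the symmetric tensor
$\Theta_{i_1}\cdots\Theta_{i_p}\tilde\omega$, which is independent of $y$, is a
multiple of $x_{i_1}\cdots x_{i_p}$. We define $w$ by
\[(\xi\cdot\Theta)^p\tilde\omega=(\xi\cdot x)^pw(x),\qquad\xi\in\R^3.\]
Evaluating at a unit vector $x=\xi$ gives (a). If $\omega=\nabla\phi$ and $\phi$
is extended with the same factor $|x|^{2p-2}$, then
$\tilde\omega=y\cdot\partial_x\tilde\phi$. Indeed, both sides have the same
homogeneities, are annihilated by $x\cdot\partial_y$, and agree on orthonormal
pairs. As $\tilde\phi$ has degree $p-1$ in $y$, we obtain~(b).

For independent $a,b\in\R^3$, put
\[I(a,b)=\int_0^{2\pi}\tilde\omega(a\cos t+b\sin t,\,-a\sin t+b\cos t)\,dt.\]
On the plane of $a$ and $b$ we have $\tilde\omega=\det(x,y)^pf(x)$, where $f$
has degree $-2$, and the form $f(x)\det(x,dx)$ is closed. Hence
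$I(a,b)=\psi(a\times b)$, where $\psi$ is positively homogeneous of degree
$p-1$. Moreover,
\begin{equation}\label{moments}
(\xi\cdot\Theta)^pI(a,b)=\int_0^{2\pi}(\xi\cdot x)^pw(x)\,dt,\qquad
x=a\cos t+b\sin t.
\end{equation}
In (c), the left hand side vanishes. This excludes the frequencies $|j|\leq p$
with $j\equiv p\bmod2$. The others are absent because $w(-x)=(-1)^pw(x)$.

For (d), the chain rule shows that $\xi\cdot\Theta$ acts on a function of
$a\times b$ of degree $s$ as $(s+1)\partial_\xi$. By (\ref{moments}), all
derivatives of $\psi$ of order $p$ vanish, so $\psi$ is a homogeneous polynomial
of degree $p-1$. But $I(a,-b)=(-1)^pI(a,b)$, whence $\psi=0$.
\end{proof}

Now let $\omega$ be a field on an open set $O\subseteq M$. For $g\in G_O$,
restrict $\omega$ to $g\Sigma$, oriented near $go$ by $(gA,gB)$, and let
$W\omega(g)$ be the value of $w$ at~$go$. This is a fixed linear functional of
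the $p$-jet of $g^*\omega$ at~$o$. Hence $W\omega$ is a right $K$-finite
function. It satisfies $CW\omega=0$, and $W\nabla=0$. The following theorem is
the point at which the partial data enter.

\begin{theorem}\label{reduction}
Suppose $S$ is non-empty and lies over $O$, and $\omega$ is a real field on $O$
with zero energy along the geodesics in~$S$. Then $W\omega$ is a finite sum
$\sum_b\mu_bh_b$ on $G_O$, where each $\mu_b$ is real-analytic on $G$ and each
$h_b$ is a smooth function on $O$ whose pull-back to $S$ is the real part of an
element of $\cA_0(S)$. If the $h_b$ are constant, then $W\omega=0$.
\end{theorem}
\begin{proof}
Write $w=W\omega$. By Lemma~\ref{sphere}(c), on $G_S$ we have
\begin{equation}\label{gap}
Cw=0\quad\mbox{and}\quad w_j=0\mbox{ for }|j|\leq p.
\end{equation}
Thus $w=w_++\overline{w_+}$ there, where $w_+=\sum_{j>p}w_j$. The frequencies of
$Cw_+$ are positive and those of $C\overline{w_+}$ are negative. Their sum is
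zero, so $Cw_+=0$. Since $w\mapsto w_+$ commutes with $K_0$, Lemma~\ref{finite}
applies to
\[u=(w,w_+)\in C^\infty(G_O,\R)\oplus C^\infty(G_S,\CC).\]
Hence $E=\fU(\fk)u$ is a finite-dimensional real $K$-module. Choose a
finite-dimensional real $G$-module $V$ and a $K$-equivariant surjection
$(\varpi,\varpi_+):V\to E$. For $\eta\in V$, set
\[f_\eta(g)=\varpi(g^{-1}\eta)(g),\qquad f_\eta^+(g)=\varpi_+(g^{-1}\eta)(g).\]
Both are annihilated by $\fk$. So $f_\eta$ is a function on $O$, and
$f_\eta=2\operatorname{Re}f_\eta^+$ on~$S$. Each $f_\eta^+$ is a finite sum of
derivatives of $w_+$ multiplied by matrix coefficients of $V$. Its frequencies
are therefore bounded below, and $f_\eta^+\in\cA_m(S)$ for some~$m$. If $v\in V$
maps to $u$, then $w(g)=f_{gv}(g)$. Expand $gv$ in a basis of $V$ and write
$f_\eta=\sum_aP_a\sigma_af_\eta$ by Proposition~\ref{splitting}. Since the
$\sigma_a$ are real, $\sigma_af_\eta=2\operatorname{Re}\sigma_af_\eta^+$ on $S$.
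This is the required expression.

If the $h_b$ are constant, then $w$ extends analytically to $G$, and (\ref{gap})
holds on all of~$G$. So does $Cw_+=0$. Then $w_+$ is invariant under right
translation by $\exp(\pi C)$, which conjugates $A$ to $-A$ and so reverses
frequencies. Hence $w_+=0$ and $w=0$.
\end{proof}

\section{Sufficiency on $M$}\label{sufficient}
\subsection{The global case}
On $\mathbb{CP}_n$, the next result follows from Lemma~\ref{sphere}(d)
and~\cite{eg}. We give a proof that covers all three cases. Related invariant
theory is used by Jentsch~\cite{j} to describe Killing tensors.

\begin{theorem}\label{global}
A field $\omega$ on $M$ with $W\omega=0$ is potential.
\end{theorem}
\begin{proof}
By Lemma~\ref{sphere}(d), $\omega$ has zero energy along all geodesics. The
symbol of $\nabla$ is injective, so the smooth fields split as
$\im\nabla\oplus\ker\nabla^*$. The zero-energy fields in $\ker\nabla^*$ form a
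closed $G$-invariant subspace, in which the $G$-finite vectors are dense. It is
therefore enough to show that $G$-finite zero-energy fields are potential.

Let $V$ be an irreducible $G$-module and $\mathcal M$ the space of
$K$-equivariant polynomial maps $\fp\to V$. We need only consider the fields
$(g,v)\mapsto\eta(gF(v))$ on $TM=G\times_K\fp$, where $F\in\mathcal M$ has
degree $p$ and these fields have zero energy for all $\eta\in V^*$. Then $F(A)$
averages to zero under $\exp(\R A)$, so $F(A)=A\cdot u$ for some $u\in V^{K_0}$.
The operator $\nabla$ acts on $\mathcal M$ by $(\nabla P)(v)=v\cdot P(v)$.

Evaluation at $A$ maps $\mathcal M$ onto $V^{K_0}$, because $K$-finite functions
on the sphere $K/K_0$ are polynomial. Choose $P$ with $P(A)=u$, so that
$\nabla P=F$ on the unit sphere. Keep the part of $P$ with the parity of $p-1$
and make it homogeneous by powers of $Q$. We obtain
\begin{equation}\label{power}
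\nabla P=Q^mF\quad\mbox{for some }m\geq0.
\end{equation}

Let $\mathcal M_0=\ker\nabla\subseteq\mathcal M$. This graded $\CC[Q]$-module
maps onto $V^L$ under evaluation at $A$, so
$\dim\mathcal M_0/Q\mathcal M_0\geq\dim V^L$. By Lemma~\ref{nilpotent}, an
element of $\mathcal M$ that vanishes at $e$ is divisible by~$Q$. Evaluation at
$e$ therefore embeds $\mathcal M_0/Q\mathcal M_0$ in the subspace of $V$
described in that lemma, and it is onto by dimension.

If $m>0$ in (\ref{power}), then $P(e)$ lies in this subspace. Hence $P=P_0+QP'$
with $P_0\in\mathcal M_0$, and we may take both terms homogeneous. Now
$\nabla P'=Q^{m-1}F$. By descent we reach $m=0$.
\end{proof}

\subsection{The local case}
For $p=1$ on $\mathbb{CP}_n$, the local obstruction in the following theorem was
identified in~\cite[\S5.1]{eg}.

\begin{theorem}\label{kernel}
Let $O\subseteq M$ be open and connected. A field on $O$ satisfies $W\omega=0$
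if and only if $\omega=\nabla\phi+\sum_i\beta_i\kappa_i$ with
$d\beta_i\in\CC J$. Such a field is potential if and only if each $\beta_i$ is
exact.
\end{theorem}
\begin{proof}
If $\kappa$ is Killing, then $(df)\kappa=\nabla(f\kappa)$. Since $J$ vanishes on
model planes, this proves both `if' statements.

For the converses, consider the $(\fg,K)$-modules
$\cD_p=\fU(\fg)\otimes_{\fU(\fk)}\bigodot^p\fp_\CC$, which are projective. Let
$\mathcal F$ be the module of right $K$-finite smooth functions on~$G_O$. By
Frobenius reciprocity, $\Hom(\cD_p,\mathcal F)$ is the space of fields of
valence $p$ on $O$. The operator $\nabla$ is induced by
\[\delta:\cD_p\to\cD_{p-1},\qquad\delta(1\otimes v^p)=v\otimes v^{p-1}.\]
The elements of $\cD_p$ are the linear functionals on jets of fields at $o$. So
$W$ is evaluation at some $\lambda\in\cD_p$, and $\delta\lambda=0$.

We claim that
\[\mathcal C=\operatorname{coker}\delta\quad\mbox{and}\quad
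\cN=\ker\delta/\fU(\fg)\lambda\]
are finite-dimensional. Filter by order, so that the associated graded modules
are finitely generated over the polynomials in $\xi\in\fp_\CC^*$. For
$\xi\neq0$, the symbol of $\delta$ is onto, with kernel $\bigodot^p\ker\xi$. By
Lemmata~\ref{sphere}(a) and~\ref{symbols}, this kernel is spanned by the symbols
of the elements $k\lambda\in\fU(\fg)\lambda$, $k\in K$. Thus the graded modules
of $\mathcal C$ and $\cN$ are supported at $\xi=0$, which proves the claim.

A finite-dimensional module $V$ integrates to the simply connected group $G$.
The relative Lie algebra complex computing $\Ext^r(V,\mathcal F)$ is then the
de~Rham complex of $O$ with values in the trivial flat bundle $G\times_KV^*$
\cite[Chapters~I and~VII]{bw}. Hence
$\Ext^r(V,\mathcal F)=H^r(O,\CC)\otimes V^*$. Taking $r=0$, we find that
$\mathcal C^*=\cK$ and that Killing tensors on $O$ extend uniquely to~$M$. The
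sequences
\[0\to\cN\to\cD_p/\fU(\fg)\lambda\to\im\delta\to0,\qquad
0\to\im\delta\to\cD_{p-1}\to\mathcal C\to0\]
now give an exact sequence, compatible with restriction,
\begin{equation}\label{sequence}
0\to H^1(O,\CC)\otimes\cK\to\frac{\ker W}{\im\nabla}\xrightarrow{\ \chi\ }
\cN^*\to H^2(O,\CC)\otimes\cK.
\end{equation}
Take $O=M$ and apply Theorem~\ref{global}. We see that $\cN=0$ for
$\mathbb{HP}_n$ and $\mathbb{OP}_2$, and that $\dim\cN\leq\dim\cK$ for
$\mathbb{CP}_n$.

Next we record a patching argument. Take a good cover $\{O_j\}$ of $O$ and
$1$-forms $\alpha_j$ with $d\alpha_j=J$, and write $\alpha_j-\alpha_k=df_{jk}$.
Suppose that
\begin{equation}\label{patch}
\omega=\nabla\phi_j+\alpha_j\kappa\mbox{ on }O_j,\quad\mbox{for a fixed }
\kappa=\textstyle\sum_ic_i\kappa_i.
\end{equation}
Then $\phi_j-\phi_k+f_{jk}\kappa$ is Killing. So
$\phi_j-\phi_k=\sum_iu^i_{jk}\kappa_i$, where $u^i_{jk}+c_if_{jk}$ is constant.
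The \v Cech coboundary of $u^i$ consists of constants, which vanish because the
$\kappa_i$ are linearly independent. By a partition of unity,
$u^i_{jk}=u^i_j-u^i_k$. Then $\phi=\phi_j-\sum_iu^i_j\kappa_i$ and
$\beta_i=c_i\alpha_j+du^i_j$ are well defined on $O$, and
\[\textstyle\omega=\nabla\phi+\sum_i\beta_i\kappa_i,\qquad d\beta_i=c_iJ.\]

On $\mathbb{CP}_n$, choose a primitive $\alpha$ of $J$ on a small ball. The map
$\cK\to\cN^*$, $\kappa\mapsto\chi(\alpha\kappa)$, is independent of the
primitive and hence of the ball. If $\kappa$ is in its kernel, then by
(\ref{sequence}) we can solve (\ref{patch}) with $O=M$ and $\omega=0$. Patching
shows that each $c_iJ$ is exact on $M$, so $\kappa=0$. The map is therefore
injective, and bijective by dimension.

It follows from (\ref{sequence}), applied to each $O_j$, that any solution of
$W\omega=0$ has the form (\ref{patch}), with $\kappa=0$ unless
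$M=\mathbb{CP}_n$. Patching gives the first assertion.

Finally, suppose $\sum_i\beta_i\kappa_i=\nabla\phi$. Applying $\chi$ shows that
the $\beta_i$ are closed. Write $\beta_i=du^i_j$ on~$O_j$. Then
$\sum_iu^i_j\kappa_i-\phi$ is Killing, and we may adjust the constants in
$u^i_j$ to make it zero. The constants $u^i_j-u^i_k$ then vanish, so each
$\beta_i$ is exact.
\end{proof}

\section{Proofs of the main theorems}
When applying Theorem~\ref{reduction} we may suppose that $\omega$ is real.

\begin{proof}[Proof of Theorem~\ref{main}]
Assume (ii), so that $\cU$ is non-empty, and let $\omega$ have zero energy
along~$\cU$. Apply Theorem~\ref{reduction} with $O=M$ and $S$ the set of all
unit vectors tangent to members of~$\cU$. By Lemma~\ref{laplace}, each
$\Delta h_b$ is a function on $M$ with zero energy along $\cU$. So
$\Delta h_b=0$ and $h_b$ is constant. Hence $W\omega=0$, and $\omega$ is
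potential by Theorem~\ref{global}.

Assume (i), and let $f$ be a function with zero energy along $\cU$. For each
Killing $1$-form $\kappa$, the field $f\kappa^p$ also has zero energy along
$\cU$, and so is potential. Thus $\kappa(\dot\gamma)^p\int_\gamma f=0$ for every
geodesic $\gamma$, and we may choose $\kappa$ with $\kappa(\dot\gamma)\neq0$.
The Funk transform is injective on each model plane, so $f=0$.
\end{proof}

Openness cannot be omitted. On $\mathbb{CP}_n$, let $\kappa\neq0$ be the Killing
$1$-form of a diagonal matrix. It vanishes on the images of $\mathbb{RP}_n$
under the diagonal torus, and these cover $\mathbb{CP}_n$. So the geodesics with
$\kappa(\dot\gamma)=0$ satisfy (ii), whereas $\kappa^p$ violates~(i).

\begin{proof}[Proof of Theorem~\ref{local}]
Part (iii) is Proposition~\ref{curve}.

For (i), suppose first that $d\beta=cJ$. Under a variation through geodesics
with Jacobi field $X$, the derivative of $\int\beta$ is
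$c\int_0^\pi J(X,\dot\gamma)\,dt$. The integrand solves $y''+4y=0$, so this
derivative is zero. Orient geodesics by~$S$. For every $\gamma'$ in $S$ we then
have
\[\textstyle\int_{\gamma'}\big(\nabla\phi+\sum_i\beta_i\kappa_i\big)
=\sum_i\kappa_i(\dot\gamma')\int_\gamma\beta_i.\]
The $\kappa_i$ are analytic, and so are linearly independent on~$S$. Thus such a
field has zero energy along $\cU$ exactly when all $\int_\gamma\beta_i$ vanish.
Conversely, if $\cU$ is a Liouville family, then Theorem~\ref{reduction} with
$O=U$ shows that every zero-energy field satisfies $W\omega=0$. Now apply
Theorem~\ref{kernel}. If $U$ is dense and $\omega$ is defined on $M$, then
$W\omega=0$ everywhere by continuity, and Theorem~\ref{global} applies.

For (ii), choose $v\in S$, over $x$ say, at which some element of $\cA_0(S)$ has
non-zero differential. The differentials at $v$ of the elements of $\cA_0(S)$
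form a subspace of $T_x^*M\otimes\CC$. It is preserved by the isotropy algebra,
since Killing fields act on $\cA_0(S)$. So it is everything or, on
$\mathbb{CP}_n$, possibly $\Lambda^{1,0}$ or $\Lambda^{0,1}$. In each case there
are $h,h'\in\cA_0(S)$ and $g$ over $x$ with $(dh\wedge dh')(gA,gB)\neq0$.

For $s\in\CC$, the expression $e^{sh}(dh')^p$ defines a germ of a field for each
vector in $S$. Along each geodesic in $S$ it has only positive frequencies. If
$S\neq-S$, the fibres of $S\to U$ are connected by hypothesis, so these germs
define a field $\omega_s$ on~$U$. If $S=-S$, each fibre is connected or has two
opposite components, and we define $\omega_s$ by adding the germs at opposite
vectors. In both cases $\omega_s$ has zero energy along~$\cU$.

By Lemma~\ref{sphere}(a), for $g'$ near $g$, the branch near $v$ contributes to
$W\omega_s(g')$ a term $e^{sh(g'o)}R_{g'}(s)$, where $R_{g'}$ is a polynomial of
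degree exactly~$p$. If there is a second branch, on which $h$ and $h'$ are the
same near $x$, it merely doubles this term. If they are not the same, replace
$h$ by $h+h'$ if necessary and move $x$ slightly, so that the two branches of
$h$ have disjoint ranges near~$x$. In all cases the exponential polynomials
$s\mapsto W\omega_s(g')$ involve infinitely many exponents as $g'$ varies, and so
span an infinite-dimensional space. The functions $W\omega_s$ must then do the
same. As $W$ annihilates the fields (\ref{form}), the proof is complete.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{interior}]
The geodesics meeting a non-empty connected open set form a connected open
family that covers $M$, and for which $S=-S$. If the open set contains a closed
geodesic, then the family contains all geodesics of a model plane through it,
because any two lines in $\mathbb{RP}_2$ meet. The second assertion thus follows
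from Theorem~\ref{local}.

For balls with $r\geq\pi/4$, it suffices to prove the Liouville property when
$r=\pi/4$. Let $o$ be the centre, $h\in\cA_0(S)$, and $\gamma$ a geodesic
through~$o$. It lies in a totally geodesic $2$-sphere of curvature $4$, which
meets the ball in an open hemisphere. At a point off the equator, all unit
vectors tangent to this sphere belong to $S$. Hence
$h(\dot\gamma(t))=h(-\dot\gamma(t))$ at such points, and for all $t$ by
continuity. The left hand side has no negative frequencies and the right hand
side no positive ones, so $h$ is constant along~$\gamma$. Over the ball, $S$
contains all unit vectors and $h$ is a function of position. So $h$ is constant
there. On each disc of the family, $\tilde h$ now takes this value on a boundary
arc, and therefore everywhere.

For $r<\pi/4$, choose a non-zero smooth function $\psi\geq0$ with compact
support in $(\sin^2r,\cos^2r)$, and form its Hilbert transform
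\[F(s)=\lim_{\epsilon\downarrow0}\operatorname{Re}
\int\frac{\psi(c)\,dc}{s-c+i\epsilon}.\]
The limit is uniform, $F$ is smooth, and $F(0)\neq0$. The function
$s=\cos^2\operatorname{dist}(o,\cdot)$ is linear on $\mathcal H$, so along a
suitably parametrised geodesic it equals $a+b\cos2t$ with $b\geq0$. If the
geodesic meets the ball, then $a+b>\cos^2r$. The triangle inequality at the
opposite point of the geodesic gives $a-b<\sin^2r$. Hence
\[\int_0^\pi\frac{dt}{a+b\cos2t-c+i\epsilon}
=\frac{\pi}{\sqrt{(a-c+i\epsilon)^2-b^2}}\]
has a purely imaginary limit, uniformly for $c$ in the support of~$\psi$. So
$F\circ s$ is a non-zero function on $M$ with zero energy along the family.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{exterior}]
Let $U$ be the open tube of radius $r$ about any connected closed totally
geodesic submanifold $N$ of dimension at least~$2$. Among the geodesics
contained in $U$, let $\cU$ be the component containing those of~$N$. It is a
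Liouville family by Theorem~\ref{local}(iii).

Its union is all of $U$. Indeed, a point of $U$ is the image of a point of $N$
under a transvection $\exp(tZ)$, where $0\leq t<r$ and $Z$ is conjugate to $A$.
The Killing field $Z$ has length at most $1$ everywhere, its value at $go$ being
the orthogonal projection of $\Ad(g^{-1})Z$ to~$\fp$. So up to time $t$ it moves
the geodesics of $N$ within~$U$.

If $N$ is a projective subspace and $r\leq\pi/2$, then $U$ deformation retracts
onto $N$. Hence $H^1(U,\CC)=0$ and, on $\mathbb{CP}_n$, the form $J$ is not
exact on~$U$. Every $\beta_i$ in (\ref{form}) is then exact, and the field is
potential. The complement of a closed ball is a tube about the hyperplane polar
to its centre.
\end{proof}

The extra terms in (\ref{form}) do occur. In the last proof, take
$N=\mathbb{RP}_n\subset\mathbb{CP}_n$ and $r$ small. Then $H^1(U,\CC)=0$ and
$J=d\beta$ on $U$, with $\beta$ exact on~$N$. The fields with zero energy along
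$\cU$, modulo potential fields, therefore form a copy of~$\cK$.

\end{document}
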